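\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Hom}{\mathcal{H}om}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Th}{\mathrm{Th}}
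\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The motivic and \'etale Becker--Gottlieb transfer by way of homotopy orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the basic properties of the motivic and \'etale Becker--Gottlieb transfer, due to Carlsson and Joshua. The transfer is obtained by taking homotopy orbits of one map of spectra with a group action, and its properties follow from the naturality of this formula. The finiteness and completeness hypotheses in the \'etale statements are not needed. For non-special groups acting on presheaves other than schemes, an example shows that some hypothesis on the base field is needed.
\end{abstract}
\maketitle

\centerline{\bf Table of contents}
\medskip
1. Introduction

2. Basic properties of the transfer

3. Compatibility with realizations and with change of field

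4. The transfer for non-special groups

5. Splittings obtained from the transfer

6. Appendix: the point-set construction, and an example

\section{\bf Introduction}

This note takes up two papers of Carlsson and Joshua. In \cite{CJ1} they construct a Becker--Gottlieb transfer for motivic and \'etale Borel constructions, and \cite[Theorem 2.3]{CJ2} lists its seven basic properties. We derive these from one lemma: a spectrum with a $G$-action is dualizable as soon as its underlying spectrum is. The pre-transfer of a $G$-space $X$ is then a map $t$ of spectra with $G$-action, and the transfer is
\[
(Y_+\wedge t)_{hG}.
\]
This is natural in $Y$, and a torsor $E$ enters only by replacing $Y$ with $E\times Y$. For special groups, and for all groups in the \'etale setting, the whole proof is in Sections \ref{s:basic} and \ref{s:real}. It uses no result of \cite{CJ1} or \cite{CJ2}. The appendix translates between this formula and the point-set construction of \cite{CJ1}.

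\medskip
{\it Earlier work.} The proof in \cite{CJ2} follows each property through that construction, which involves spectra indexed by representations, comparisons of model structures, affine replacements and complementary vector bundles. The shortest other route known to us is that of Levine \cite[\S1]{Le} and Kleen \cite{K}. It applies to smooth Nisnevich-locally trivial bundles. It uses the categories $\SH(B)$ over varying bases, smooth base change, the local nature of dualizability and, for classifying spaces, an extension of this formalism to ind-schemes. We need none of these tools.

The ideas we combine are not new. Applying the Borel construction to an equivariant trace goes back to \cite{BG} and \cite{DP}, and requiring only non-equivariant dualizability is the guiding idea of \cite{CJ1}. Lemma \ref{l:key} is an analogue of the fibrewise duality theorem of May and Sigurdsson \cite[\S15.1]{MS}. We take the use of tensor products over a topos and of linear left adjoints from parametrized category theory, as in \cite[\S2]{Cn}. Transfers are treated as traces in similar generality in \cite{PS} and \cite[\S6]{CCRY}. The use of the diagonal in Corollary \ref{c:mult} is the argument of \cite{BG} and \cite[Proposition 2.6]{CJ2}.

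\medskip
{\it Assumptions on the base field and the coefficients.}
\begin{enumerate}
\item The field $k$ is perfect, of exponential characteristic $p$, and $\Sm_k$ denotes smooth $k$-schemes of finite type.
\item We work with $\infty$-categories. We fix a commutative motivic ring spectrum $\cE$, for instance the sphere, and write $\SH(k,\cE)$ for its category of modules.
\item The functor $\epsilon^*:\SH(k,\cE)\to\SH(k_\et,\epsilon^*\cE)$ is the localization at \'etale hypercovers. It is symmetric monoidal, with fully faithful right adjoint $\epsilon_*$.
\end{enumerate}

\medskip
{\it Assumptions on the group.} We let $G$ be any smooth linear algebraic group over $k$. It is {\it special} if its torsors are Zariski-locally trivial. When $G$ is not special, our motivic statements assume the following about the fibre $X$ or the field.
\begin{enumerate}
\item[(H)] Either $X$ is a smooth scheme of finite type; or $\cd_\ell(k)<\infty$ for all primes $\ell\neq p$; or $\cE$ is $\mathbb Z_{(\ell)}$-local and $\cd_\ell(k)<\infty$ for one prime $\ell\ne p$.
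\end{enumerate}
This is the one place where we assume something that \cite[Theorem 2.3]{CJ2} does not. It follows from the finiteness condition which that paper imposes when it applies the non-special transfer in \cite[Theorem 5.1]{CJ2}. It cannot simply be dropped: in Example \ref{e:counter}, no map of the asserted form lifts the \'etale transfer.

\section{\bf Basic properties of the transfer}\label{s:basic}

Let $X$ and $Y$ be simplicial presheaves on $\Sm_k$ with $G$-actions, and let $f:X\to X$ be equivariant. As in \cite{CJ2}, there are three {\it contexts}:
\begin{enumerate}[\rm(a)]
\item $E\to B$ is a $G$-torsor of smooth quasi-projective schemes;
\item $E=EG^{gm,m}$ is the $m$-th term of a geometric model of the universal torsor, that is, of an admissible gadget with a nice action in the sense of \cite[\S4.2]{MV};
\item $E=EG^{gm}=\colim_m EG^{gm,m}$, which is $\mathbb A^1$-contractible \cite[\S4, Proposition 2.3]{MV}.
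\end{enumerate}

{\it The Borel construction.} We consider the projection
\[
\pi: W=E\times_G(Y\times X)\longrightarrow Z=E\times_GY .
\]
If $G$ is special, the quotients are Nisnevich sheaves and we put $\cR=\cE$. If $G$ is not special, we put $\cR=\epsilon_*\epsilon^*\cE$, and the quotients are formed on the \'etale site and pushed forward. That is, $Z$ and $W$ are \'etale hypersheaves regarded as presheaves, so that a quotient scheme represents itself. In context (c) one takes the colimit of these over $m$. In all cases the transfer will be a map
\[
\tr(f_Y):\cR\wedge Z_+\longrightarrow \cR\wedge W_+\qquad\text{in }\SH(k,\cE).
\]

\begin{definition}\label{d:coh}
A {\it weak ring spectrum} is an $\cE$-module $A$ with a homotopy associative product. A {\it weak module} over it is an $\cE$-module $M$ with a homotopy associative action $\mu:M\wedge_\cE A\to M$. Put $h^{i,j}(Z,M)=[\cR\wedge Z_+,M(j)[i]]$. For $\alpha\in h^{*,\bullet}(Z,M)$ and $\beta\in h^{*,\bullet}(Z,A)$ put
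\[
\alpha\cdot\beta=\mu\circ(\bar\alpha\wedge\beta)\circ\Delta,
\]
where $\bar\alpha$ is the restriction of $\alpha$ along the unit $\cE\to\cR$ and $\Delta:\cR\wedge Z_+\to Z_+\wedge\cR\wedge Z_+$ is the diagonal. For $\cR=\cE$ this is the cup product. Whenever we write $1$, we assume that $h^{*,\bullet}(Z,A)$ has a unit and that it acts as the identity on $h^{*,\bullet}(Z,M)$.
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem 2.3]{CJ2}}]\label{t:main}
Suppose that $\cE\wedge X_+$ is dualizable in $\SH(k,\cE)$ and, if $G$ is not special, that {\rm(H)} holds. Then the transfer $\tr=\tr(f_Y)$ is defined in each context and satisfies the following.
\begin{enumerate}[\rm(i)]
\item The transfers in context {\rm(b)} are compatible as $m$ varies, and their colimit is the transfer in context {\rm(c)}.
\item The maps $\tr^*$ and $\pi^*$ preserve degree and weight, and
\[
\tr^*(\pi^*\alpha\cdot\beta)=\alpha\cdot\tr^*\beta,\qquad \alpha\in h^{*,\bullet}(Z,M),\ \beta\in h^{*,\bullet}(W,A).
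\]
\item The map $\tr^*\pi^*$ is an automorphism of $h^{*,\bullet}(Z,A)$ if and only if $\tr^*\pi^*(1)$ is a unit of $h^{0,0}(Z,A)$. In that case $\pi^*:h^{*,\bullet}(Z,M)\to h^{*,\bullet}(W,M)$ is split injective.
\item Let $H\subset G$ be a closed subgroup, $E'\to B'$ an $H$-torsor, and $E'\to E$, $Y'\to Y$ two $H$-maps. The induced maps of Borel constructions commute with the transfers. The transfer also commutes with extension of the base field.
\item In context {\rm(c)} the transfer depends only on $X$, $Y$ and $f$, and not on the model $EG^{gm}$.
\item For any $G$ and $k$, and assuming only that $\epsilon^*(\cE\wedge X_+)$ is dualizable, there is a transfer $\tr(\epsilon^*f_Y)$ in $\SH(k_\et,\epsilon^*\cE)$ satisfying {\rm(i)--(v)}.
\item Dualizability of $\cE\wedge X_+$ implies that of $\epsilon^*(\cE\wedge X_+)$, and $\epsilon^*\tr(f_Y)=\tr(\epsilon^*f_Y)$.
\end{enumerate}
\end{theorem}

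In (iv), if one of the two groups is not special, the non-special conventions are used for both, and (H) is assumed over each field that occurs. Unlike \cite{CJ2}, parts (vi) and (vii) put no finiteness condition on $k$ and no completeness condition on $\cE$.

\subsection{Spectra with a group action}
A {\it framework} is a colimit-preserving symmetric monoidal functor $L:\cX\to\cC$ from an $\infty$-topos, with its cartesian product, to a presentably symmetric monoidal $\infty$-category. In the {\it motivic framework}, $\cX$ consists of the presheaves of spaces on $\Sm_k$, $\cC=\SH(k,\cE)$ and $L=\cE\wedge(-)_+$. The {\it \'etale framework} is $\epsilon^*L$.

For a group $G$ in $\cX$, let $\cX^G$ be the category of $G$-objects. The functor $Y\mapsto Y_{hG}$ identifies it with $\cX_{/BG}$. Using the trivial action $\cX\to\cX^G$, form the pushout
\[
\cC^G=\cX^G\otimes_{\cX}\cC
\]
of presentably symmetric monoidal $\infty$-categories \cite[\S4.8]{HA}. It receives symmetric monoidal functors from $\cX^G$ (again written $L$) and from $\cC$ (the trivial action). It is generated under colimits by the objects $LY\otimes c$ with $Y\in\cX^G$ and $c\in\cC$. A homomorphism $\phi:H\to G$ induces a symmetric monoidal restriction functor $\phi^*:\cC^G\to\cC^H$. For $e:1\to G$ this is the forgetful functor $u=e^*:\cC^G\to\cC$.

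\begin{lemma}\label{l:key}
\begin{enumerate}[\rm(1)]
\item The functor $\phi^*$ has a left adjoint $\phi_\sharp$, and naturally
\[
\phi_\sharp LY\simeq L(G\times_HY),\qquad \phi_\sharp(P\otimes\phi^*Q)\simeq\phi_\sharp P\otimes Q .
\]
\item The functor $u$ is conservative, and $P\in\cC^G$ is dualizable if $uP$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Restriction $\cX^G\to\cX^H$ is pullback along $BH\to BG$. Its left adjoint $G\times_H-$ is composition with this map. The projection formula for this adjunction is the identity
\[
F\times_{BH}(BH\times_{BG}F')\simeq F\times_{BG}F' .
\]
It makes the adjunction one of $\cX^G$-linear colimit-preserving functors, with linear unit and counit (see \cite[\S7.3.2]{HA}). Apply $-\otimes_{\cX^G}\cC^G$ to the two functors, the unit and the counit. The triangle identities persist, so we get a $\cC^G$-linear adjunction between $\cC^H$ and $\cC^G$ which commutes with $L$. This is the assertion.

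(2) Every $G$-object is the colimit of its bar resolution, whose terms are free objects $G\times K$. Hence $\cC^G$ is generated under colimits by the objects $L(G\times K)\otimes c\simeq e_\sharp(LK\otimes c)$. So the right adjoint $u$ of $e_\sharp$ is conservative. By (1),
\[
\Map(c,u\Hom(P,Q))\simeq\Map(e_\sharp c\otimes P,Q)\simeq\Map(e_\sharp(c\otimes uP),Q)\simeq\Map(c,\Hom(uP,uQ)),
\]
so $u$ preserves internal Homs. An object $P$ is dualizable exactly when $\Hom(P,\one)\otimes P\to\Hom(P,P)$ is an equivalence, and $u$ carries this map to the corresponding map for $uP$.
\end{proof}

For the homomorphism $G\to1$ we write $P_{hG}$ for $\phi_\sharp P$. Thus $(LY)_{hG}\simeq L(Y_{hG})$.

\begin{definition}\label{d:tr}
Let $f:X\to X$ be a map in $\cX^G$, and suppose that $P=LX$ is dualizable in $\cC$. By Lemma \ref{l:key} it has a dual $DP$ in $\cC^G$. The {\it pre-transfer} is the following map in $\cC^G$:
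\begin{equation}\label{eq:pre}
t_G:\one\xrightarrow{\rm coev}P\otimes DP\simeq DP\otimes P\xrightarrow{\id\otimes(\Delta\circ f)}DP\otimes P\otimes P\xrightarrow{{\rm ev}\otimes\id}P .
\end{equation}
The {\it transfer} of $Y\in\cX^G$ is
\[
\tr_Y=(LY\otimes t_G)_{hG}:L(Y_{hG})\longrightarrow L((Y\times X)_{hG}).
\]
\end{definition}

Duals are unique, so the homotopy class of \eqref{eq:pre} involves no choices, and symmetric monoidal functors preserve it. In particular $\phi^*t_G=t_H$.

\begin{proposition}[Naturality]\label{p:nat}
\begin{enumerate}[\rm(1)]
\item The transfer is a natural transformation between colimit-preserving functors $\cX^G\to\cC$.
\item If $G$ acts trivially on $K$, then $\tr_{K\times Y}\simeq LK\otimes\tr_Y$, naturally in $K$ and $Y$.
\item For $H\to G$ and $Y\in\cX^H$, the $H$-transfer of $Y$ is naturally the $G$-transfer of $G\times_HY$.
\item If an equivariant map $g:Y\to Y'$ induces an equivalence in $\cC$, then it identifies $\tr_Y$ with $\tr_{Y'}$.
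\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is read off from the definition. Part (2) is Lemma \ref{l:key}(1) for $G\to 1$. For (3), take $G$-orbits in $\phi_\sharp(LY\otimes\phi^*t_G)\simeq\phi_\sharp LY\otimes t_G$. In (4), $Lg$ is an equivalence in $\cC^G$ by Lemma \ref{l:key}(2). Hence $(Lg)_{hG}$ and $(Lg\otimes LX)_{hG}$ are equivalences.
\end{proof}

\begin{corollary}[Multiplicative property]\label{c:mult}
Put $Z=Y_{hG}$ and $W=(Y\times X)_{hG}$. Then
\begin{equation}\label{eq:mult}
L(\pi,\id)\circ\tr_Y\simeq(LZ\otimes\tr_Y)\circ\Delta:\ LZ\longrightarrow LZ\otimes LW .
\end{equation}
\end{corollary}

\begin{proof}
Regard $Z\times Z$ as an object over $BG$ through its second factor. The diagonal $Z\to Z\times Z$ is then a map over $BG$, and its base change along $X_{hG}\to BG$ is $(\pi,\id):W\to Z\times W$. Apply Proposition \ref{p:nat}(1) to this map, and Proposition \ref{p:nat}(2) with $K=Z$.
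\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:proof}
Here we treat special groups in the motivic framework and all groups in the \'etale framework, so that (vi) is proved along with (i)--(v). The group acts freely on the sections of $E\times Y$, so $(E\times Y)_{hG}$ is the ordinary quotient presheaf. The motivic $L$ inverts Nisnevich sheafification, and $\epsilon^*L$ inverts \'etale hypersheafification. Hence
\[
\tr(f_Y):=\tr_{E\times Y}
\]
has the required source and target.

(i) Apply Proposition \ref{p:nat}(1) to the sequence $EG^{gm,m}\times Y$ and its colimit.

(ii) Neither $\tr$ nor $\pi$ involves a shift. Compose both sides of \eqref{eq:mult} with $\mu\circ(\bar\alpha\wedge\beta)$. The left side gives $\tr^*(\pi^*\alpha\cdot\beta)$ and the right side gives $\alpha\cdot\tr^*\beta$.

(iii) Put $\chi=\tr^*\pi^*(1)$. Since $\pi^*\alpha=\pi^*\alpha\cdot\pi^*1$, part (ii) gives $\tr^*\pi^*\alpha=\alpha\cdot\chi$. If $\chi$ is a unit, this map is bijective for $A$ and for $M$, so $\pi^*$ is split injective. Conversely, suppose it is bijective for $A$. Then $v\chi=1$ for some $v\in h^{0,0}(Z,A)$, and $(\chi v-1)\chi=0$ forces $\chi v=1$.

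(iv) Apply Proposition \ref{p:nat}(3), and then Proposition \ref{p:nat}(1) to $G\times_H(E'\times Y')\to E\times Y$.

(v) The projection $EG^{gm}\times Y\to Y$ is an $\mathbb A^1$-equivalence. By Proposition \ref{p:nat}(4) it identifies $\tr(f_Y)$ with $\tr_Y$, in which no model appears.

Part (vii) and extension of the base field are treated in the next section, and non-special groups in the motivic framework in Section \ref{s:nonspecial}. \qed

\section{\bf Compatibility with realizations and with change of field}\label{s:real}

\begin{proposition}\label{p:change}
Let $L:\cX\to\cC$ and $L':\cX'\to\cC'$ be frameworks. Let $b:\cX\to\cX'$ and $\Phi:\cC\to\cC'$ be colimit-preserving symmetric monoidal functors, with a monoidal equivalence $\Phi L\simeq L'b$. If $LX$ is dualizable, then so is $L'bX$, and $\Phi(\tr_Y)\simeq\tr_{bY}$ naturally in $Y$.
\end{proposition}

\begin{proof}
The functor $b$ preserves products and colimits. It therefore takes $G$-objects to $bG$-objects and commutes with the bar construction $Y\mapsto Y_{hG}$. Together with $\Phi$ it induces a symmetric monoidal functor $\Phi^G:\cC^G\to\cC'^{\,bG}$, which preserves duals and takes $t_G$ to $t_{bG}$.

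The canonical map $(\Phi^GP)_{h\,bG}\to\Phi(P_{hG})$ is an equivalence for $P=LY\otimes c$, where both sides are $L'b(Y_{hG})\otimes\Phi c$ by Lemma \ref{l:key}(1). Both sides preserve colimits, so it is an equivalence for all $P$. Now apply this to the map $LY\otimes t_G$.
\end{proof}

Taking $b=\id$ and $\Phi=\epsilon^*$ proves (vii). Taking for $b$ and $\Phi$ the pullback functors of a field extension proves the rest of (iv), in both frameworks.

\begin{remark}
For $k\subset\mathbb C$, let $b$ be the colimit-preserving extension of $U\mapsto U(\mathbb C)$ and let $\Phi$ be Betti realization. The proposition shows that the transfer for a special group realizes to the topological transfer of \cite[\S15]{MS}. This compatibility is left as an assumption in \cite[Remark 5.9]{CJ2}.
\end{remark}

\section{\bf The transfer for non-special groups}\label{s:nonspecial}

We now have $\cR=\epsilon_*\epsilon^*\cE$, so that $\epsilon^*(\cR\wedge F_+)\simeq\epsilon^*LF$ for every presheaf $F$. It remains to lift the \'etale transfer. Call an $\cE$-module {\it local} if it lies in the image of $\epsilon_*$. A map into a local object is the same thing as a map between the \'etale localizations.

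\begin{lemma}\label{l:local}
The spectrum $\cR\wedge F_+$ is local if $F$ is a smooth quasi-separated algebraic space of finite type. Under either of the last two alternatives in {\rm(H)}, it is local for every presheaf $F$.
\end{lemma}

\begin{proof}
Multiplication by $p$ is invertible on \'etale motivic spectra \cite[Theorem A.1]{Ba2}, hence on $\cR$. For $U\in\Sm_k$, the spectrum $\Sigma^\infty U_+[1/p]$ has a dual $D$ in $\SH(k)[1/p]$, by Riou's theorem \cite[Appendix B]{LYZ}. So $\cR\wedge U_+\simeq\Hom(D,\cR)$ is local. An algebraic space as in the statement is built from smooth schemes by finitely many Nisnevich squares \cite[Theorem 3.4.2.1]{SAG}. This proves the first claim.

For the second it suffices to show that a colimit $N$ of local objects is local. If $\cd_\ell(k)<\infty$, each smooth scheme has finite \'etale cohomological dimension for sheaves of $\mathbb Z_{(\ell)}$-modules. By the descent spectral sequence, $\mathbb Z_{(\ell)}$-local \'etale hypersheaves of spectra are then closed under colimits of presheaves (see \cite[Lemma 2.16]{Ba1} and \cite[\S4]{CM}). This settles the third alternative.

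Under the second alternative, it shows that $N/\ell$ is local for every prime $\ell\ne p$, while $N/p=0$. So the fibre of $N\to\epsilon_*\epsilon^*N$ is rational, and it is killed by $\epsilon^*$. Here $-1$ is a sum of squares in $k$, so $\epsilon^*$ is an equivalence on rational spectra \cite[16.2.14 and 16.2.18]{CD}. Hence the fibre vanishes.
\end{proof}

Let $a$ denote \'etale hypersheafification, and put $S=a(BG)$. For any presheaf $Z$ over $S$ put
\[
W_Z=Z\times_Sa(X_{hG}).
\]
The functor $Z\mapsto W_Z$ preserves colimits. Since $a$ is left exact, the map $\pi$ of each context has the form $W_Z\to Z$.

Let $\widetilde Z$ be the $G$-object with $\widetilde Z_{hG}=Z\times_SBG$. The maps $\widetilde Z_{hG}\to Z$ and $(\widetilde Z\times X)_{hG}\to W_Z$ are inverted by $a$. So the \'etale transfer of $\widetilde Z$ is a natural transformation $\epsilon^*LZ\to\epsilon^*LW_Z$ on $\cX_{/S}$. For $Z=a(Y_{hG})$ it is the \'etale transfer of $Y$, by naturality for $Y\to\widetilde Z$.

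\begin{proposition}\label{p:lift}
Assume {\rm(H)}. This transformation lifts uniquely to a natural transformation
\[
\tr^Z:\cR\wedge Z_+\to\cR\wedge (W_Z)_+
\]
on $\cX_{/S}$. It satisfies $\tr^{K\times Z}\simeq K_+\wedge\tr^Z$, and it commutes with restriction to subgroups and with extension of the base field.
\end{proposition}

\begin{proof}
A transformation between colimit-preserving functors on $\cX_{/S}$ is the same as its restriction to the smooth schemes $U\to S$. For these, $W_U$ is the twist of $U\times X$ by an \'etale torsor, so $\cR\wedge(W_U)_+$ is local by (H) and Lemma \ref{l:local}. Therefore $\epsilon^*$ is bijective on homotopy classes of transformations from any colimit-preserving functor to $Z\mapsto\cR\wedge(W_Z)_+$. This gives the lift and its uniqueness.

By the same argument, each of the following pairs of transformations can be compared after applying $\epsilon^*$.
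\begin{enumerate}
\item The maps $\tr^{K\times Z}$ and $K_+\wedge\tr^Z$. They are determined by the case where $K$ and $Z$ are schemes, and then their target is local. They agree by Proposition \ref{p:nat}(2).
\item For $Z\to a(BH)\to S$, the transfers for $H$ and for $G$. The two meanings of $W_Z$ coincide, and the maps agree by Proposition \ref{p:nat}(1) and (3).
\item For pullback $b$ along $k\subset k'$, the two composites $b(\cR\wedge Z_+)\to\cR'\wedge(W'_{bZ})_+$. Here primes denote the objects over $k'$, and we use the canonical maps $b\cR\to\cR'$, $bS\to S'$ and $bW_Z\to W'_{bZ}$. They agree by Proposition \ref{p:change}. \qedhere
\end{enumerate}
\end{proof}

Uniqueness also shows that for a special group this lift is compatible with the smash product of $\cR$ and the earlier transfer.

\begin{proof}[End of the proof of Theorem \ref{t:main}]
Put $\tr(f_Y)=\tr^Z$. Part (vii) holds by construction. The proofs of Corollary \ref{c:mult} and of (i)--(iv) used only the properties in Proposition \ref{p:lift}, so they apply with $S$ in place of $BG$.

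For (v), put $BG^{gm}=\colim_mEG^{gm,m}/G$. The base change of $BG^{gm}\to S$ to a smooth scheme $U\to S$ is the map
\[
\colim_m\,(\widetilde U\times EG^{gm,m})/G\longrightarrow U ,
\]
where $\widetilde U\to U$ is the torsor classified by $U\to S$. This is an $\mathbb A^1$-equivalence, since the twisted gadget is again admissible \cite[\S4, Proposition 2.3 and Lemma 2.9]{MV}. Every presheaf over $S$ is a colimit of such $U$, so every base change of $BG^{gm}\to S$ is an $\mathbb A^1$-equivalence. This applies to $Z\to a(Y_{hG})$ and to $W\to a((Y\times X)_{hG})$. By naturality $\tr(f_Y)$ is identified with $\tr^{a(Y_{hG})}$, in which no model appears.
\end{proof}

\section{\bf Splittings obtained from the transfer}

The two splitting criteria of \cite[Theorems 5.1 and 5.7]{CJ2} also have short proofs. We keep the hypotheses of Theorem \ref{t:main}. Let $\tau\in[\cE,\cE]$ be the trace of $f$ on $\cE\wedge X_+$. For the sphere spectrum it lies in the Grothendieck--Witt ring of $k$.

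\begin{theorem}
If $\tau$ is a unit, then $\pi\circ\tr(f_Y)$ is an equivalence. Hence $\pi^*$ is split injective with coefficients in any $\cE$-module.
\end{theorem}

\begin{proof}
Let $\tau_G$ be the composite of $t_G$ with $LX\to\one$. Since $u\tau_G=\tau$, Lemma \ref{l:key}(2) shows that $\tau_G$ is an equivalence. So is $\pi\circ\tr_Y=(LY\otimes\tau_G)_{hG}$. This covers special groups and the \'etale framework. For the lift of Proposition \ref{p:lift} we may assume that $Z$ is a scheme. Then $\cR\wedge Z_+$ is local, and the \'etale case applies.
\end{proof}

\begin{theorem}
Let $G$ be special and let $\cE$ be the sphere spectrum with some set of primes inverted. Let $M$ be an $\cE$-module with slice tower $f_nM$, and put $\widehat M=\lim_nM/f_{n+1}M$. Suppose the slices of $M$ are weak modules over $A$; one may take $A=\cE\wedge H\mathbb Z$ by \cite{Pe}. If $\tr^*(1)$ is a unit in $h^{0,0}(Z,A)$, then $\tr^*\pi^*$ is an automorphism of $h^{*,\bullet}(Z,\widehat M)$.
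\end{theorem}

\begin{proof}
By the proof of Theorem \ref{t:main}(iii), the claim holds for each slice. In weight $j$ we are mapping out of a $(-j)$-effective spectrum. So we may replace $M/f_{n+1}M$ by $f_{-j}M/f_{n+1}M$, or by zero if $n<-j$. This is a finite extension of slices. Thus $\pi\circ\tr$ induces an equivalence on the mapping spectrum into each $M/f_{n+1}M$, and hence on the mapping spectrum into the limit.
\end{proof}

\section{\bf Appendix: the point-set construction, and an example}

\subsection{Comparison with the construction of Carlsson and Joshua}
That construction has two stages; see \cite[\S8]{CJ1} and the summaries in \cite[\S2]{JP} and \cite[\S\S2 and 5.1]{CJ2}. In this subsection only, we take its model-categorical foundations for granted.

The first stage writes \eqref{eq:pre} as a zigzag of equivariant maps of spectra, indexed by the Thom spaces $T_V$ of representations. The dual is the function spectrum with the conjugation action, and the backward arrows are underlying stable equivalences. A spectrum with $G$-action is an $LG$-module, and these modules form $\cC^G$ \cite[Theorem 4.8.4.6]{HA}. By Lemma \ref{l:key}(2), the backward arrows are invertible in $\cC^G$ and the evaluation map is a duality there. So the zigzag represents $t_G$. The same lemma shows that $T_V$ is invertible in $\cC^G$.

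The second stage replaces $B$ by an affine scheme which is an affine-space bundle over it. By Proposition \ref{p:nat}(4), this does not change our transfer. One then chooses a vector bundle $\eta$ with $(E\times_GV)\oplus\eta$ trivial, of rank $r$ say. For a pointed $G$-space $Q$, one smashes $E\times_G(Y\times Q)$ fibrewise with the sphere bundle of $\eta$ and collapses the section. Call the result $\Theta_V(Q)$. This operation is applied to the $V$-th level of each term of the zigzag.

\begin{lemma}
Naturally in $Q$, we have $\cE\wedge\Theta_V(Q)\simeq T^r\wedge\big(L(E\times Y)\otimes T_V^{-1}\otimes Q\big)_{hG}$, where $T$ is the Tate sphere.
\end{lemma}

\begin{proof}
Let $\eta'$ be the pullback of $\eta$ to $E$. By definition $\Theta_V(Q)$ is the pointed orbit space $(\Th(\eta')\wedge Y_+\wedge Q)_{hG}$. The trivialization gives an equivariant equivalence $\Th(\eta')\wedge T_V\simeq\Th(\eta'\oplus V)\simeq E_+\wedge T^r$, with trivial action on $T^r$. Now invert $T_V$.
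\end{proof}

Each term $N$ of the zigzag receives natural maps $T_V^{-1}\otimes N(T_V)\to N$. By the lemma, these map the zigzag produced by the second stage to the one obtained by applying $(L(E\times Y)\otimes-)_{hG}$. They are equivalences at the two ends, where $N(T_V)$ is $\cE\wedge T_V$ or $\cE\wedge T_V\wedge X_+$. So the two transfers agree for special groups, and likewise on the \'etale site for all groups.

For non-special groups, the map in \cite{CJ1} is pushed forward from the \'etale site. When $\cR\wedge W_+$ is local, only one map has the \'etale transfer as its localization. In general, Proposition \ref{p:lift} shows that only one natural family of maps does.

\subsection{Hypothesis (H) cannot be omitted}

\begin{example}\label{e:counter}
Let $k=\mathbb R$, let $\cE$ be the sphere spectrum $\mathbb S$, and let $G=\mu_2$. Take $E=\operatorname{Spec}\mathbb C$ over $B=\operatorname{Spec}\mathbb R$, with $Y$ a point and $f=\id$. Put
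\[
X=\colim_nX_n,\qquad X_n=\Big\{\sum_{i\le n}(x_i^2-y_i^2)=1\Big\},
\]
with $G$ changing the sign of all the $x_i$. The maps $(x,y)\mapsto x+y$ are compatible affine-space bundles $X_n\to\mathbb A^n-0$. So $X$ is $\mathbb A^1$-contractible, $\Sigma^\infty X_+$ is dualizable, and $\tau=1$. The \'etale transfer is therefore a section of $\epsilon^*\pi$. The Borel construction is
\[
W=\colim_nW_n,\qquad W_n=\Big\{\sum_{i\le n}(x_i^2+y_i^2)=-1\Big\}.
\]

Suppose that $s:\cR\to\cR\wedge W_+$ is any map for which $\epsilon^*(\pi s)$ is an equivalence. Since $\mathbb S$ is compact, the composite $\mathbb S\to\cR\to\cR\wedge W_+$ factors through some $\cR\wedge(W_n)_+$. Applying $\epsilon^*$, we find that $\epsilon^*\Sigma^\infty(W_n)_+\to\epsilon^*\mathbb S$ has a section. Hence
\[
H^j_\et(\mathbb R,\mathbb Z/2)\to H^j_\et(W_n,\mathbb Z/2)
\]
is injective for all $j$. The source is nonzero for every $j\geq0$. But $W_n$ has no real points, so by \cite{Cox} the target is the cohomology of the manifold $W_n(\mathbb C)/\text{conjugation}$, which vanishes for large $j$. This is a contradiction. So no map $\cR\wedge B_+\to\cR\wedge W_+$ lifts the \'etale transfer or splits $\pi$.
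\end{example}

\end{document}
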